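\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\Rk}{\mathcal R_k}
\newcommand{\Cf}{\mathfrak C_f}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}

\title[Recovery of a random source in an unknown potential]{A short proof of single-realisation recovery for a random Schr\"odinger equation with unknown source and potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

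\begin{document}

\begin{abstract}
We consider the time-harmonic Schr\"odinger equation in $\R^3$ with an unknown deterministic potential $V$ and an unknown microlocally isotropic Gaussian source of order $-m$. Liu and Ma proved that one realisation of the passive far-field pattern determines the rough strength of the source, however the two supports are placed. We give a short, self-contained proof. By reciprocity, the far-field pattern is the source tested against one deterministic function. The Helmholtz equation shows that this function is close to a plane wave in the negative Sobolev norm that controls the variance. No Born term is estimated separately, and neither stationary phase nor weighted resolvent estimates are used. The proof needs only $V\in L^1\cap L^\infty$, covers $0\le m<4$, and gives the reconstruction formula without passing to a sequence of frequency bands.
\end{abstract}

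\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Let $u$ be the outgoing solution of
\begin{equation}\label{eq:pde}
(-\Delta-k^2+V(x))\,u(x,k,\omega)=f(x,\omega),\qquad x\in\R^3 .
\end{equation}
Here $k>0$ is the wavenumber, the potential $V$ is deterministic, and the source $f$ is a random distribution on a complete probability space $(\Omega,\mathcal F,\mathbb P)$.

We write $\pair{\cdot}{\cdot}$ for the \emph{bilinear} pairing of distributions with functions. The source is Gaussian: for each test function $\varphi$, the real and imaginary parts of $\pair f\varphi$ are jointly Gaussian. It may be real or complex. With $f_0:=f-\E f$, its covariance operator $\Cf$ is given by
\[
\pair{\Cf\varphi_1}{\varphi_2}=\E\big(\pair{\overline{f_0}}{\varphi_1}\pair{f_0}{\varphi_2}\big).
\]

\begin{defn}[cf.\ \cite{LPS,CHL,LM}]\label{def:migr}
Let $D\subset\R^3$ be a bounded domain. We call $f$ a microlocally isotropic Gaussian random (m.i.g.r.) distribution in $D$, of order $-m$ and rough strength $\mu$, if
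\begin{enumerate}
\item $\E f\in C_c^\infty(D)$, and $\operatorname{supp}f\subset D$ almost surely;
\item $\Cf$ is a classical pseudodifferential operator of order $-m$ with principal symbol $\mu(x)|\xi|^{-m}$, where $0\le\mu\in C_c^\infty(D)$.
\end{enumerate}
\end{defn}

As in \cite{LM}, the radiation condition is imposed through the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
u=\Rk(f-Vu),\qquad \Rk g:=\Phi_k*g,\qquad \Phi_k(x):=\frac{e^{ik|x|}}{4\pi|x|},
\end{equation}
and the far-field pattern in the direction $\theta\in\Sph$ is
\begin{equation}\label{eq:ff}
u^\infty(\theta,k,\omega):=\frac1{4\pi}\pair{f-Vu}{e_{k\theta}},\qquad e_\xi(y):=e^{-i\xi\cdot y}.
\end{equation}
Both are well defined for large $k$ (Proposition~\ref{prop:direct}). The inverse problem is to find $\mu$ from $u^\infty(\cdot,\cdot,\omega)$ for a single $\omega$. We normalise the Fourier transform by $\widehat\mu(\xi)=(2\pi)^{-3/2}\pair{\mu}{e_\xi}$.

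\begin{thm}\label{thm:main}
Let $f$ be an m.i.g.r.\ distribution of order $-m$, $0\le m<4$, with rough strength $\mu$, and let $V\in L^1(\R^3)\cap L^\infty(\R^3)$. There is a null set $\Omega_0\subset\Omega$ such that, for each $\omega\notin\Omega_0$,
\begin{equation}\label{eq:formula}
4\sqrt{2\pi}\,\lim_{K\to\infty}\frac1K\int_K^{2K}k^m\,\overline{u^\infty(\theta,k,\omega)}\,u^\infty(\theta,k+\tau,\omega)\dif k=\widehat\mu(\tau\theta)
\end{equation}
for almost every $\tau\theta\in\R^3$ $(\tau>0,\ \theta\in\Sph)$. In particular, one realisation of the far-field pattern almost surely determines $\mu$, with no knowledge of $V$ or $\E f$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains the main theorem of Liu and Ma \cite[Theorem~1.1]{LM} and its reconstruction formula \cite[Theorem~4.3]{LM}. They assume $2<m<3$, $V\in C^5$, and
\[
(1+|x|)^{3/2+\epsilon}\,V\in L^2,\qquad (1+|x|)^{1/2+\epsilon}\,\partial^\alpha V\in L^\infty\quad(|\alpha|\le2).
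\]
The first condition gives $V\in L^1$ by the Cauchy--Schwarz inequality, and the second gives $V\in L^\infty$. They take the limit in \eqref{eq:formula} along sequences $K_j$ of at least a prescribed polynomial growth. The full limit includes all of these.
\end{rem}

\subsection{Discussion of the proof and literature review}

Recovery of the rough strength from one realisation goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS} for random potentials; see also Caro, Helin and Lassas \cite{CHL}. Random sources without a potential are treated in \cite{LHL,LLW}. In the presence of an unknown potential, Li, Liu and Ma handled white noise sources \cite{LLM1}, and m.i.g.r.\ sources separated from the support of a random potential \cite{LLM2}. Liu and Ma \cite{LM} removed the separation for deterministic potentials, and theirs is the only earlier proof of that result known to us.

Among later works, Li and Li \cite{LL} obtain single-realisation recovery for the fractional Helmholtz equation, again with separated supports. Wang, Xu and Zhao \cite{WXZ} prove stability estimates for the biharmonic equation with a bounded, compactly supported potential. Both papers, like \cite{LM}, work with the Born expansion of the far-field pattern.

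The difficulty in Theorem~\ref{thm:main} is that the signal has size $k^{-m/2}$, so the contribution of $V$ must be shown to be smaller still. Our argument compares with that of \cite{LM} as follows.
\begin{enumerate}
\item In \cite[Lemmas 3.4--3.7]{LM}, covariances of pairs of Born terms are estimated by symbol calculus, stationary phase, fractional integration by parts and bounds for singular integrals. We replace all of this by Lemma~\ref{lem:rem}. The random part of the contribution of $V$ is $\pair{f_0}{w}$, where $w$ is a deterministic scattered wave. Locally, $w$ is $O(k^{-1/2})$ in $L^2$ and, by its own equation, $O(k^{-2})$ in $H^{-2}$. Interpolation then gives a bound better than $k^{-m/2}$ in $H^{-m/2}$.
\item The weighted resolvent estimate quoted in \cite{LM} is replaced by Lemma~\ref{lem:res}, which takes one integration by parts.
\item The leading term, the cross terms and the mean need no separate almost sure arguments. One strong law is applied once, to the measured data.
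\end{enumerate}

Several ingredients are borrowed. Identity \eqref{eq:recip} is the classical mixed reciprocity relation \cite{CK}. Qiu, Xu and Zhao \cite{QXZ} use it for ensemble statistics of a white noise source in a known medium. Lemma~\ref{lem:res} combines a kernel splitting in the manner of Tomas \cite{Tomas} with the integration by parts used for the cut-off resolvent in \cite[Section~3.1]{DZ} and \cite{WXZ}. Lemma~\ref{lem:lead} is essentially the covariance computation of \cite{CHL,LLW,LM}. Lemma~\ref{lem:slln} is a continuous-parameter version of the strong laws in \cite{DEL,Lyons}. What we add is the treatment of the potential in item (1) and the resulting short proof.

Section~\ref{sec:direct} solves the direct problem, Section~\ref{sec:asym} proves two estimates for the far-field pattern, and Section~\ref{sec:rec} deduces Theorem~\ref{thm:main}.

\section{Well-posedness of the direct problem}\label{sec:direct}

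From now on the hypotheses of Theorem~\ref{thm:main} are in force. Constants may depend on $V$, on the law of $f$ and on the shift $\tau$, but not on $k$, $K$, $\theta$ or $\omega$. Function spaces are over $\R^3$ unless indicated otherwise. We fix $\chi\in C_c^\infty$ with $\chi=1$ near $\overline D$, and put
\[
X:=L^2+L^\infty,\qquad Y:=L^1\cap L^2,
\]
with norms $\|v\|_X=\inf\{\|v_1\|_{L^2}+\|v_2\|_{L^\infty}:v=v_1+v_2\}$ and $\|g\|_Y=\|g\|_{L^1}+\|g\|_{L^2}$. The space $X$ embeds continuously in $L^2_\loc$. By H\"older's inequality, $|\pair gv|\le\|g\|_Y\|v\|_X$, and multiplication by $V$ is bounded from $X$ to $Y$.

\subsection{The random model and the free resolvent}

We quote two textbook facts. First, the kernel of $\Cf$ is supported in $\overline D\times\overline D$, so $\Cf e_{-\xi}=c(\cdot,\xi)e_{-\xi}$, where the full symbol $c(y,\xi)$ vanishes for $y\notin\overline D$ and satisfies
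\begin{equation}\label{eq:symbol}
|c|+|\nabla_yc|\le C(1+|\xi|)^{-m},\qquad
\big|c-\mu(y)|\xi|^{-m}\big|\le C|\xi|^{-m-1}\quad(|\xi|\ge1).
\end{equation}
Moreover, $\Cf\colon H^{-m/2}\to H^{m/2}$ is bounded; see \cite[Section~18.1]{Hor}. Second, centred jointly Gaussian variables, real or complex, obey Isserlis' formula
\begin{equation}\label{eq:wick}
\E(Z_1Z_2Z_3Z_4)=\E(Z_1Z_2)\E(Z_3Z_4)+\E(Z_1Z_3)\E(Z_2Z_4)+\E(Z_1Z_4)\E(Z_2Z_3).
\end{equation}
In particular, $\E|Z|^4\le3(\E|Z|^2)^2$ for a centred Gaussian $Z$.

By the definitions of $\Cf$ and $c$,
\begin{equation}\label{eq:cov}
\E\big(\overline{\pair{f_0}{e_\xi}}\pair{f_0}{e_\eta}\big)=\int c(y,\xi)\,e^{-i(\eta-\xi)\cdot y}\dif y .
\end{equation}

\begin{lem}\label{lem:f}
Almost surely $f\in H^{-2}$. For every deterministic $\varphi\in H^2_\loc$,
\begin{equation}\label{eq:moment}
\|\pair{f_0}{\varphi}\|_{L^4(\Omega)}\le C\|\chi\varphi\|_{H^{-m/2}} .
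\end{equation}
\end{lem}

\begin{proof}
Taking $\eta=\xi$ in \eqref{eq:cov} gives $\E\|f_0\|_{H^{-2}}^2\le C\int(1+|\xi|)^{-4-m}\dif\xi<\infty$. For smooth $\varphi$, the variable $\pair{f_0}\varphi$ is centred Gaussian with
\[
\E|\pair{f_0}\varphi|^2=\pair{\Cf\overline{\chi\varphi}}{\chi\varphi}\le C\|\chi\varphi\|_{H^{-m/2}}^2,
\]
and \eqref{eq:moment} follows. For general $\varphi$, approximate in $H^2_\loc$ and use Fatou's lemma.
\end{proof}

After discarding a null set, every sample of $f$ lies in $H^{-2}$ and is supported in $D$.

\begin{lem}\label{lem:res}
For all $k>0$ and $g\in Y$, we have $\|\Rk g\|_X\le2k^{-1/2}\|g\|_Y$.
\end{lem}

\begin{proof}
Split $\Phi_k$ at $|x|=\rho$. The outer part is bounded by $1/\rho$, so convolution with it maps $L^1$ to $L^\infty$ with norm at most $1/\rho$. Convolution with the inner part is the Fourier multiplier
\[
\int_0^\rho e^{ikr}\,\frac{\sin r|\xi|}{|\xi|}\dif r
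=\frac1{ik}\Big(e^{ik\rho}\,\frac{\sin\rho|\xi|}{|\xi|}-\int_0^\rho e^{ikr}\cos r|\xi|\dif r\Big),
\]
so it has norm at most $2\rho/k$ on $L^2$. Choose $\rho=k^{1/2}$.
\end{proof}

Since $(-\Delta-k^2)\Rk g=g$, interior elliptic regularity shows that $\Rk\colon Y\to H^2_\loc$ is continuous and that $\Rk f\in L^2_\loc$. The derivatives of $\Phi_k$ are bounded on $|x|\ge1$, so $\Rk f$ is bounded outside a ball. Hence $\Rk f\in X$. Finally,
\begin{equation}\label{eq:sym}
\pair{g}{\Rk h}=\pair{\Rk g}{h}\qquad\text{for } h\in Y,\ \text{and } g\in Y\text{ or }g=f.
\end{equation}
Indeed, this holds for $h\in C_c^\infty$ because $\Phi_k$ is even, and both sides are continuous in $h\in Y$.

\subsection{The solution and its far-field pattern}

By Lemma~\ref{lem:res} there is $k_0\ge1$ such that $\Rk V$ has norm at most $1/2$ on $X$ for all $k\ge k_0$. For such $k$, define the deterministic functions
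\[
\psi=\psi_{k,\theta}:=(I+\Rk V)^{-1}e_{k\theta},\qquad w=w_{k,\theta}:=\psi-e_{k\theta}=-\Rk V\psi .
\]
They belong to $X\cap H^2_\loc$ and satisfy
\begin{gather}
\|\psi\|_X\le2,\qquad \|V\psi\|_Y\le C,\qquad\|w\|_X\le Ck^{-1/2},\label{eq:wbound}\\
k^2w=-\Delta w+V\psi,\qquad k^2\psi=-\Delta\psi+V\psi.\label{eq:weq}
\end{gather}

\begin{prop}\label{prop:direct}
For $k\ge k_0$, equation \eqref{eq:LS} has a unique solution $u\in X$, and
\begin{equation}\label{eq:recip}
4\pi\,u^\infty(\theta,k,\omega)=\pair{f(\cdot,\omega)}{\psi_{k,\theta}} .
\end{equation}
The far-field pattern is continuous in $(\theta,k)$ and jointly measurable in $(\theta,k,\omega)$.
\end{prop}

\begin{proof}
The unique solution is $u=(I+\Rk V)^{-1}\Rk f$. Insert $e_{k\theta}=\psi+\Rk V\psi$ in \eqref{eq:ff}, and use \eqref{eq:sym} and \eqref{eq:LS}:
\[
4\pi u^\infty=\pair{f-Vu}{\psi}+\pair{\Rk(f-Vu)}{V\psi}=\pair{f-Vu}\psi+\pair{u}{V\psi}=\pair f\psi .
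\]
Since $|\Phi_k-\Phi_l|\le|k-l|$, the operator $\Rk\colon Y\to X$ is norm continuous in $k$. By dominated convergence, $Ve_{k\theta}$ is continuous in $(\theta,k)$ with values in $Y$. So $w=-(I+\Rk V)^{-1}\Rk Ve_{k\theta}$ is continuous with values in $X$, and then, by \eqref{eq:weq}, with values in $H^2_\loc$. Thus \eqref{eq:recip} is continuous in $(\theta,k)$. Being measurable in $\omega$, it is jointly measurable.
\end{proof}

\begin{rem}
Expanding $(I+\Rk V)^{-1}$ gives $4\pi u^\infty=\sum_{j\ge0}\pair{(-V\Rk)^jf}{e_{k\theta}}$. This is the series that defines the far-field pattern in \cite{LM}, where it is written with $(-f,-V)$ in place of $(f,V)$. That change of sign affects neither the hypotheses nor $\mu$.
\end{rem}

\section{Two asymptotic estimates}\label{sec:asym}

Fix $\theta\in\Sph$ and $\tau\ge0$, and let $k,K\ge k_0$. By \eqref{eq:recip},
\begin{equation}\label{eq:split}
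4\pi u^\infty(\theta,k)=F_0(k)+F_1(k),\qquad
F_0(k):=\pair{f_0}{e_{k\theta}},\quad F_1(k):=\pair{f_0}{w}+\pair{\E f}{\psi}.
\end{equation}

\subsection{Asymptotics of the leading-order term}

Put
\[
Q(k):=k^m\,\overline{F_0(k)}\,F_0(k+\tau),\qquad L:=(2\pi)^{3/2}\,\widehat\mu(\tau\theta).
\]

\begin{lem}\label{lem:lead}
We have $\|F_0(k)\|_{L^4(\Omega)}\le Ck^{-m/2}$ and
\[
\Big\|\frac1K\int_K^{2K}Q(k)\dif k-L\Big\|_{L^2(\Omega)}\le CK^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\Gamma(k,l):=\E\big(\overline{F_0(k)}F_0(l)\big)$ and $P(k,l):=\E\big(F_0(k)F_0(l)\big)$. From \eqref{eq:cov} and \eqref{eq:symbol}, with one integration by parts in $y$ for the second bound,
\begin{equation}\label{eq:Gamma}
\E Q(k)=k^m\Gamma(k,k+\tau)=L+O(k^{-1}),\qquad |\Gamma(k,l)|\le\frac{Ck^{-m}}{1+|k-l|}.
\end{equation}
The case $l=k$ gives the bound on the Gaussian variable $F_0(k)$. It remains to show that the average of $Q$ has variance $O(K^{-1})$.

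Let $J=[K,2K+\tau]$. Take an independent copy $\widetilde F_0$ of $F_0$ and set $B=\int_JF_0\overline{\widetilde F_0}\dif k$. Then
\begin{equation}\label{eq:HS}
\iint_{J\times J}|P|^2=\E(B^2)\le\E|B|^2=\iint_{J\times J}|\Gamma|^2\le CK^{1-2m}.
\end{equation}
By \eqref{eq:wick}, the covariance $\E\big(\overline{Q(k)}Q(l)\big)-\overline{\E Q(k)}\,\E Q(l)$ equals
\[
(kl)^m\Big(\overline{\Gamma(k,l)}\,\Gamma(k+\tau,l+\tau)+P(k,l+\tau)\,\overline{P(k+\tau,l)}\Big).
\]
Average this over $[K,2K]^2$. By the Cauchy--Schwarz inequality and \eqref{eq:HS}, the variance is at most $CK^{-2}K^{2m}K^{1-2m}=CK^{-1}$.
\end{proof}

\subsection{Asymptotics of the remainder}

The next lemma accounts for the whole effect of the potential and of the mean. Set $\delta:=(4-m)/8\in(0,1/2]$.

\begin{lem}\label{lem:rem}
We have $\|F_1(k)\|_{L^4(\Omega)}\le Ck^{-m/2-\delta}$.
\end{lem}

\begin{proof}
By \eqref{eq:wbound}, $\|\chi w\|_{L^2}\le Ck^{-1/2}$. By \eqref{eq:weq} and \eqref{eq:wbound}, every $\varphi\in H^2$ satisfies
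\[
k^2|\pair{\chi w}{\varphi}|\le|\pair{w}{\Delta(\chi\varphi)}|+|\pair{V\psi}{\chi\varphi}|\le C\|\varphi\|_{H^2},
\]
that is, $\|\chi w\|_{H^{-2}}\le Ck^{-2}$. H\"older's inequality on the Fourier side gives
\[
\|\chi w\|_{H^{-m/2}}\le\|\chi w\|_{L^2}^{1-m/4}\,\|\chi w\|_{H^{-2}}^{m/4}\le Ck^{-\delta}k^{-m/2}.
\]
With \eqref{eq:moment}, this bounds $\pair{f_0}w$. For the mean, \eqref{eq:weq} and \eqref{eq:wbound} give
\[
k^2\pair{\E f}{\psi}=\pair{(-\Delta+V)\E f}{\psi}=O(1),
\]
and $k^{-2}=k^{-m/2-4\delta}\le k^{-m/2-\delta}$.
\end{proof}

\section{Recovery of the rough strength}\label{sec:rec}

\subsection{The recovery result}

We first recover one value of $\widehat\mu$ at a time.

\begin{thm}\label{thm:fixed}
For each fixed $\theta\in\Sph$ and $\tau\ge0$, formula \eqref{eq:formula} holds almost surely.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The averages in \eqref{eq:formula} are continuous in $K$ and measurable in $(\tau\theta,\omega)$. Hence the set of $(\tau\theta,\omega)\in(\R^3\setminus\{0\})\times\Omega$ at which \eqref{eq:formula} fails is measurable. By Theorem~\ref{thm:fixed} and Fubini's theorem, it has product measure zero. So for almost every $\omega$, formula \eqref{eq:formula} holds for almost every $\tau\theta$. For such $\omega$ the data determine the continuous function $\widehat\mu$, and therefore $\mu$.
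\end{proof}

\subsection{Proof of the recovery result}

We use the following strong law.

\begin{lem}\label{lem:slln}
Let $\zeta(k)$, $k\ge k_0$, be a random process with continuous paths, and let $A(K):=K^{-1}\int_K^{2K}\zeta(k)\dif k$. Suppose that
\[
\|\zeta(k)\|_{L^2(\Omega)}\le C\qquad\text{and}\qquad\|A(K)\|_{L^2(\Omega)}\le CK^{-\delta}
\]
for some $\delta>0$. Then $A(K)\to0$ almost surely as $K\to\infty$.
\end{lem}

\begin{proof}
The quantity $KA'(K)=2\zeta(2K)-\zeta(K)-A(K)$ is bounded in $L^2(\Omega)$. Therefore
\[
\E\int_{k_0}^\infty|(A^2)'|\dif K\le2\int_{k_0}^\infty\|A\|_{L^2(\Omega)}\|A'\|_{L^2(\Omega)}\dif K\le C\int_{k_0}^\infty K^{-1-\delta}\dif K<\infty .
\]
So $A(K)^2$ almost surely has a limit. The limit is zero because $\E|A(K)|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take
\[
\zeta(k):=16\pi^2k^m\,\overline{u^\infty(\theta,k)}\,u^\infty(\theta,k+\tau)-L ,
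\]
which has continuous paths by Proposition~\ref{prop:direct}. By \eqref{eq:split}, the difference $\zeta-(Q-L)$ is $k^m$ times a sum of three products, each containing a factor $F_1$. H\"older's inequality and the $L^4(\Omega)$ bounds of Lemmas~\ref{lem:lead} and~\ref{lem:rem} give
\[
\|Q(k)\|_{L^2(\Omega)}\le C,\qquad\|\zeta(k)-(Q(k)-L)\|_{L^2(\Omega)}\le Ck^{-\delta}.
\]
Thus $\zeta$ is bounded in $L^2(\Omega)$. By the second estimate of Lemma~\ref{lem:lead},
\[
\|A(K)\|_{L^2(\Omega)}\le CK^{-1/2}+CK^{-\delta}\le CK^{-\delta}.
\]
Lemma~\ref{lem:slln} now gives $A(K)\to0$ almost surely. Since $16\pi^2/(2\pi)^{3/2}=4\sqrt{2\pi}$, this is \eqref{eq:formula}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHL} P. Caro, T. Helin and M. Lassas, \emph{Inverse scattering for a random potential}, Anal. Appl. \textbf{17} (2019), 513--567.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse acoustic and electromagnetic scattering theory}, 4th ed., Springer, Cham, 2019.

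\bibitem{DEL} H. Davenport, P. Erd\H{o}s and W. J. LeVeque, \emph{On Weyl's criterion for uniform distribution}, Michigan Math. J. \textbf{10} (1963), 311--314.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., Providence, RI, 2019.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, Berlin, 2007.

\bibitem{LPS} M. Lassas, L. P\"aiv\"arinta and E. Saksman, \emph{Inverse scattering problem for a two dimensional random potential}, Comm. Math. Phys. \textbf{279} (2008), 669--703.

\bibitem{LHL} Jianliang Li, T. Helin and P. Li, \emph{Inverse random source problems for time-harmonic acoustic and elastic waves}, Comm. Partial Differential Equations \textbf{45} (2020), 1335--1380.

\bibitem{LLW} Jianliang Li, P. Li and X. Wang, \emph{Inverse source problems for the stochastic wave equations: far-field patterns}, SIAM J. Appl. Math. \textbf{82} (2022), 1113--1134.

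\bibitem{LLM1} Jingzhi Li, H. Liu and S. Ma, \emph{Determining a random Schr\"odinger equation with unknown source and potential}, SIAM J. Math. Anal. \textbf{51} (2019), 3465--3491.

\bibitem{LLM2} Jingzhi Li, H. Liu and S. Ma, \emph{Determining a random Schr\"odinger operator: both potential and source are random}, Comm. Math. Phys. \textbf{381} (2021), 527--556.

\bibitem{LL} P. Li and Z. Li, \emph{An inverse random source problem for the fractional Helmholtz equation}, arXiv:2602.19559 (2026).

\bibitem{LM} H. Liu and S. Ma, \emph{Inverse problem for a random Schr\"odinger equation with unknown source and potential}, Math. Z. \textbf{304} (2023), no.~2, Paper No.~28. Statement numbers refer to arXiv:2005.04984.

\bibitem{Lyons} R. Lyons, \emph{Strong laws of large numbers for weakly correlated random variables}, Michigan Math. J. \textbf{35} (1988), 353--359.

\bibitem{QXZ} D. Qiu, X. Xu and Y. Zhao, \emph{Stochastic inverse source problem in inhomogeneous media: far-field statistics}, arXiv:2611.18070 (2026).

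\bibitem{Tomas} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{WXZ} T. Wang, X. Xu and Y. Zhao, \emph{Stability for an inverse random source problem of the biharmonic Schr\"odinger equation}, arXiv:2412.16836 (2024).

\end{thebibliography}

\end{document}
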